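\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,enumerate,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rips}{\operatorname{Rips}}
\newcommand{\Cech}{\operatorname{Cech}}
\newcommand{\Flag}{\operatorname{Flag}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\Nrv}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Collapsing Rips complexes onto triangulations: an algorithm on the graph and a dimension-free condition for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rips complex of a dense sample of a manifold has the right homotopy type and can be stored as a graph, but its dimension is far too large. Attali and Lieutier proved that, for certain shapes, it collapses onto a triangulation. Their collapses are guided by the unknown shape and do not preserve the graph representation, and they asked for an algorithm.

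We give one for every closed Riemannian manifold of dimension at least two. It receives the dimension and the unweighted neighborhood graph of the sample, with no coordinates and no distances. It deletes dominated edges and vertices until the flag complex of the graph is a triangulation of the manifold. It is deterministic and runs in time $|P|\,\Delta^{O(1)}$ on a graph with $|P|$ vertices and maximum degree $\Delta$. The density it requires depends on the dimension. For hypersurfaces, we prove that collapses exist without any such dependence: there is an absolute constant $c>0$ such that, in every dimension, the Rips and \v Cech complexes of any sample within Hausdorff distance $c$ times the reach collapse, at a suitable scale, onto a triangulation. No condition on slivers or angles is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the reduction, by collapses, of the Rips complex of a sampled manifold to a triangulation of that manifold. We ask whether an algorithm can find the collapses, and how dense the sample must be for them to exist.

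Suppose a manifold $M$ is known only through a finite sample $P$. Joining the points at distance at most $2\alpha$ gives a graph, whose cliques form the \emph{Rips complex} at scale $\alpha$. Hausmann \cite{Hau} and Latschev \cite{Lat} proved that Rips complexes recover the homotopy type of a closed Riemannian manifold. For samples in Euclidean space, homotopy type is recovered by \v Cech complexes \cite{NSW} and by Rips complexes \cite{ALS13} once the sampling error is below an absolute constant times the reach. These complexes are much thicker than $M$, so one would like to collapse them until only a triangulation is left.

Attali and Lieutier \cite{AL} showed that this is possible for densely sampled shapes that they call nicely triangulable, such as the $2$-sphere and the $2$-torus. Their proof sweeps space with offsets of the unknown shape, and the intermediate complexes are not determined by their graphs. They asked whether the proof can be made into an algorithm, above all for Rips complexes. Later work treats convex shapes \cite{ALS19} and alpha-complexes of hypersurfaces \cite{ACDL}; the latter requires angle conditions on the simplices, which are derived from density for surfaces in $\R^3$. In practice, Rips complexes are simplified by deleting \emph{dominated} vertices \cite{BM} and edges \cite{BP}, two collapses that can be carried out on the graph. Algorithms that do output a triangulation \cite{CDR,BG,BDGO,BDG} build it from coordinates or distances, not by collapses. They must remove flat simplices, called slivers, and their sampling conditions deteriorate quickly with the dimension. Slivers already make the restricted Delaunay complex incorrect for hypersurfaces in $\R^4$ \cite{BGO}.

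Our first result answers the algorithmic question of \cite{AL}. Given only the dimension $n\ge2$ and the graph, a deterministic algorithm deletes dominated edges and vertices until the flag complex triangulates $M$ (Theorem~\ref{thm:algorithm}). It works for every closed Riemannian manifold, and in particular for smooth closed submanifolds of any codimension. It tolerates noise, needs no uniformity of the sample, and takes linear time on graphs of bounded degree. Thus the homotopy equivalence in Latschev's theorem can be replaced by a computable sequence of graph operations that ends with a complex homeomorphic to $M$.

Our second result concerns density. For hypersurfaces of $\R^d$, the Rips and \v Cech complexes collapse onto a triangulation under a sampling condition that does not depend on $d$ (Theorem~\ref{thm:hypersurface}). In codimension one, a triangulation with vertices in the sample therefore costs only an absolute factor more, in sampling radius, than the homotopy type.

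The two results have different limits. The constant in the first is $2^{-O(n^3)}$, so it is not a practical guarantee in high dimension. The second is proved only in codimension one, and its collapses need not be graph operations. Neither relies on nice triangulability, and we do not address the conjecture of \cite{AL} on that notion.

Figure~\ref{fig:plan} shows how the results fit together. In Section~\ref{sec:distances}, we recover distances from the graph by measuring lenses. For random samples, distances have been recovered by counting neighbors \cite{DDHM,HJM}; we use diameters instead, since our samples are arbitrary. In Section~\ref{sec:witness}, we compute a triangulation from these estimates (Theorem~\ref{thm:witness}). That section adapts known ideas: witnesses \cite{dS,BGO,BDGO}, weights and protection \cite{CDR,BDG}, and Riemannian simplices \cite{DVW}. Section~\ref{sec:collapse} contains the main new step, five passes of deletions that lead from the graph to the barycentric subdivision of this triangulation. Section~\ref{sec:hypersurface} treats hypersurfaces. It uses a Voronoi interface between inner and outer points, as does the power crust \cite{ACK}, and pairs simplices through a convex optimization problem, in the spirit of \cite{AL,BE,ALS19}. Section~\ref{sec:discussion} lists open questions.

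\begin{figure}[htb]
\centering
\begin{tikzcd}[column sep=huge,row sep=small]
\Flag(G) \arrow[r,"\text{Theorem \ref{thm:algorithm}}"] & \operatorname{sd}L \arrow[r,leftrightarrow,"\approx","\text{Theorem \ref{thm:witness}}"'] & M & \\
\Rips,\ \Cech \arrow[r,"\text{Theorem \ref{thm:hypersurface}}"] & \Nrv \arrow[r,"\text{Lemma \ref{lem:staircase}}"] & T \arrow[r,leftrightarrow,"\approx","\text{Lemmas \ref{lem:interface}, \ref{lem:staircase}}"'] & M
\end{tikzcd}
\caption{One-way arrows are sequences of collapses and $\approx$ denotes a homeomorphism. Top: Riemannian manifolds. Bottom: hypersurfaces.}
\label{fig:plan}
\end{figure}

\section{Background}

Simplicial complexes are finite and abstract, and simplices are non-empty. A \emph{combinatorial manifold} is a complex whose vertex links are piecewise linear (PL) spheres. An \emph{elementary collapse} removes a simplex that has exactly one proper coface, together with that coface. All our collapses come from the following standard fact, in which $\triangle$ is the symmetric difference.

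\begin{lemma}\label{lem:pairing}
Let $\Sigma$ be a set of simplices of a complex $K$ such that $K\setminus\Sigma$ is a complex. Suppose there is a vertex $q$ with $\sigma\triangle\{q\}\in\Sigma$ for all $\sigma\in\Sigma$. Then $K$ collapses onto $K\setminus\Sigma$.
\end{lemma}

\begin{proof}
Take a largest $\sigma\in\Sigma$ not containing $q$. If $\tau\supset\sigma$ is in $K$, then $\tau$ and $\tau\setminus\{q\}$ are in $\Sigma$, so $\tau\setminus\{q\}=\sigma$. Hence $\sigma\cup\{q\}$ is the only proper coface of $\sigma$. Remove this pair and repeat.
\end{proof}

The \emph{flag complex} $\Flag(G)$ of a graph $G$ consists of its cliques. We count each vertex as one of its own neighbors. An edge $xy$ is \emph{dominated} by $z\notin\{x,y\}$ if every common neighbor of $x$ and $y$ is a neighbor of $z$. A vertex $x$ is dominated by $z\ne x$ if every neighbor of $x$ is a neighbor of $z$. By Lemma~\ref{lem:pairing} with $q=z$, deleting a dominated edge or vertex collapses the flag complex.

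For a finite set $P\subset\R^d$, the complex $\Rips(P,\alpha)$ consists of the subsets of diameter at most $2\alpha$, and $\Cech(P,\alpha)$ of those contained in a ball of radius $\alpha$. The Hausdorff distance is denoted by $d_H$. The \emph{reach} of a compact set is the supremum of the $r$ such that every point at distance less than $r$ has a unique nearest point in the set.

We say that a closed Riemannian manifold $M$ has \emph{scale $R$} if its sectional curvatures lie in $[-R^{-2},R^{-2}]$ and its injectivity radius is at least $R$.

\begin{definition}
An \emph{$(\alpha,\varepsilon)$-graph} of $M$ is a finite graph $G$ whose vertex set $P$ admits a map $p\mapsto\bar p$ to $M$ such that
\begin{enumerate}[\em (i)]
\item every point of $M$ is within distance $\varepsilon$ of some $\bar p$;
\item $p$ and $q$ are neighbors if $d_M(\bar p,\bar q)\le2\alpha-\varepsilon$, and are not if $d_M(\bar p,\bar q)>2\alpha+\varepsilon$.
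\end{enumerate}
\end{definition}

The Rips graph at scale $\alpha$ of a finite metric space at Gromov--Hausdorff distance less than $\varepsilon/2$ from $M$ is an example. The Euclidean setting is another. A smooth closed submanifold $M\subset\R^d$ of reach $R$ has scale $R/2$ \cite[Proposition A.1]{AKC}, and two of its points at Euclidean distance $r\le R/2$ are at geodesic distance $r+O(r^2/R)$ \cite[Proposition 6.3]{NSW}. So if $d_H(P,M)\le\varepsilon\le\alpha\le R/10$, the graph of $\Rips(P,\alpha)$ is an $(\alpha,O(\varepsilon+\alpha^2/R))$-graph of $M$. Throughout, $O(\cdot)$ hides absolute constants only.

The \emph{chart at} $m\in M$ is $\varphi_m=\exp_m^{-1}$, with values in $T_mM\cong\R^n$. We recall two facts about a manifold of scale $R$.

\begin{lemma}[Rauch comparison]\label{lem:rauch}
On the ball of center $m$ and radius $r\le R/4$, the chart $\varphi_m$ changes distances by $O(r^3/R^2)$.
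\end{lemma}

\begin{lemma}[{\cite[Theorem 1.2]{Kar}}]\label{lem:karcher}
Let the points $a_i$ lie in an open ball of radius less than $R/2$, and let $\lambda_i\ge0$ sum to $1$. The function $\frac12\sum\lambda_id_M(\cdot,a_i)^2$ has positive definite Hessian in the ball. It has exactly one critical point $m$ there, characterized by $\sum\lambda_i\varphi_m(a_i)=0$.
\end{lemma}

This point is the \emph{center of mass}. By the implicit function theorem, it depends smoothly on the $\lambda_i$.

\section{Reading distances from the graph}
\label{sec:distances}

In this section, we show that the graph determines the lengths of its edges with high precision. We first fix the setting of Sections \ref{sec:distances} to \ref{sec:collapse}. Let $n\ge2$ and put
\[
\delta=10^{-3},\quad \omega=\frac{\delta^2}{4},\quad \beta=20^{n(n+1)},\quad \kappa=\frac1{8\beta},\quad \theta=\frac{\kappa^{n+2}\omega}{4n},\quad t=\frac{\theta}{C_0},\quad \eta=t^4,\quad k=\eta^{-3}.
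\]
Here $C_0$ is an absolute integer, so large that $t/\theta$ and $nt$ are negligible against the constants hidden in $O(\cdot)$. Note that $\eta=2^{-O(n^3)}$. Let $G$ be an $(\alpha,\varepsilon)$-graph, with vertex set $P$, of an $n$-manifold $M$ of scale $R$. We choose the unit of length so that $2\alpha=1$ and assume that
\begin{equation}\label{eq:sampling}
\varepsilon\le\eta^6,\qquad R\ge\eta^{-6}.
\end{equation}
We write $|pq|$ for $d_M(\bar p,\bar q)$ and $\varphi p$ for the image of $\bar p$ in a chart $\varphi$. By Lemma~\ref{lem:rauch}, charts of radius $4k$ change distances by $O(\eta^3)$.

Let $h(p,q)$ be the number of edges of a shortest path in $G$. For every integer $j\ge1$,
\begin{equation}\label{eq:hops}
|pq|\le j(1-3\varepsilon)\ \Longrightarrow\ h(p,q)\le j\ \Longrightarrow\ |pq|\le j(1+\varepsilon).
\end{equation}
For the first implication, cut a shortest geodesic into $j$ equal arcs and move each cut point to the sample. So $h$ measures distances only up to an error of about $1$. We gain precision from the fact that the diameter of a thin lens is very sensitive to the distance between its two centers.

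\begin{lemma}\label{lem:lengths}
For each edge $pq$, one can compute from the part of $G$ within $O(k)$ hops of $p$ a non-negative multiple $\ell(p,q)=\ell(q,p)$ of $\eta$ with $\bigl|\ell(p,q)-|pq|\bigr|\le\eta$.
\end{lemma}

\begin{proof}
Let $x,z\in P$ be at distance $D\in[2k-6,2k-1]$. Consider the set $I$ of vertices within $k$ hops of both, and let $\Lambda$ be its diameter for $h$. We work in the chart at $\bar x$. By \eqref{eq:hops}, there is $\xi=O(\eta^3)$ such that $I$ lies in the intersection of the balls of radius $k+\xi$ about $x$ and $z$, and comes within $\xi$ of every point of the intersection of the balls of radius $k-\xi$. Since $n\ge2$, two balls of radius $r$ with centers $D$ apart meet in a set of diameter $\sqrt{4r^2-D^2}$. As $4k-1\le4k^2-D^2\le24k$ and $k\xi=O(1)$, a second use of \eqref{eq:hops} gives $\Lambda=\sqrt{4k^2-D^2}+O(1)$. Hence $\Lambda^2=4k^2-D^2+O(\sqrt k)$, and
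\[
\tilde D(x,z):=\sqrt{4k^2-\Lambda^2}=D+O(k^{-1/2}).
\]
Now let $pq$ be an edge, and let $z$ range over the vertices with $h(p,z)=2k-3$. Both $|pz|$ and $|qz|$ lie in $[2k-6,2k-1]$, and $|qz|-|pz|\le|pq|$. Extend a shortest geodesic from $\bar q$ to $\bar p$ by the length $2k-7/2$. A sample point $z$ within $\varepsilon$ of its end has $h(p,z)=2k-3$ and $|qz|-|pz|\ge|pq|-2\varepsilon$. Therefore
\[
\max_z\bigl(\tilde D(q,z)-\tilde D(p,z)\bigr)=|pq|+O(\eta^{3/2}).
\]
We compute this number for one orientation of the edge and round it.
\end{proof}

We set $\ell(p,p)=0$, and $\ell(p,q)=+\infty$ if $p$ and $q$ are not neighbors.

\section{A triangulation defined by witnesses}
\label{sec:witness}

In this section, we use $\ell$ to build a complex $L$ that triangulates $M$. Choose a maximal set $S\subset P$ in which $\ell(a,b)>\delta$ for all $a\neq b$, and call its elements \emph{sites}. Every $x\in P$ has a site $a$ with $\ell(a,x)\le\delta$. By a volume argument in a chart, at most $20^n$ sites lie within distance $5\delta$ of a given point. For weights $w_a\in[0,\omega]$, the \emph{excess} of a site $a$ at $x\in P$ is
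\[
e_a(x)=\bigl(\ell(a,x)^2-w_a\bigr)-\min_{b\in S}\bigl(\ell(b,x)^2-w_b\bigr).
\]
If $e_a(x)\le\theta$, then $\ell(a,x)^2\le\delta^2+\omega+\theta$, so that $\ell(a,x)<1.2\,\delta$.

\begin{lemma}\label{lem:weights}
One can compute weights such that, at every $x\in P$, at most $n+1$ sites have excess at most $\theta$.
\end{lemma}

\begin{proof}
Order the sites. A \emph{cluster} is a set of $n+2$ sites $a_0<\dots<a_{n+1}$ with $\ell(a_i,a_j)\le3\delta$ for all $i,j$. Each site lies in at most $\beta$ clusters. For each cluster, there are multiples $\gamma_i$ of $\eta$ with $\max|\gamma_i|=1$, and a number $\gamma$, such that
\begin{equation}\label{eq:relation}
\Bigl|\sum\gamma_i\Bigr|\le t^3\quad\text{and}\quad\Bigl|\sum\gamma_i\,\ell(a_i,x)^2-\gamma\Bigr|\le t^3\ \text{ whenever all }\ell(a_i,x)\le2\delta.
\end{equation}
Indeed, in the chart $\varphi$ at $\bar a_0$, the $n+2$ points have an affine dependency $(\gamma_i)$ with $\max|\gamma_i|=1$, and then $\sum\gamma_i\|u-\varphi a_i\|^2$ does not depend on $u$. Rounding the $\gamma_i$ and passing to $\ell$ costs $O(n\eta)\le t^3$. We find such coefficients by trying them all.

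Let $j$ maximize $|\gamma_j|\kappa^{-j}$, and assign the cluster to the site $a_j$. Then $|\gamma_j|\ge\kappa^{n+1}$ and $\sum_{i>j}|\gamma_i|\le2\kappa|\gamma_j|$. We choose the weights in increasing order of the sites, among the $8\beta+1$ multiples of $\kappa\omega$ in $[0,\omega]$. For each cluster assigned to the current site $a_j$, we require
\[
\Bigl|\gamma-\sum_{i\le j}\gamma_iw_{a_i}\Bigr|\ge3\kappa\omega|\gamma_j|.
\]
Each cluster forbids at most $6$ values, so a choice exists. At the end, every cluster satisfies $|\gamma-\sum_i\gamma_iw_{a_i}|\ge\kappa\omega|\gamma_j|\ge4n\theta$.

Suppose $n+2$ sites have excess at most $\theta$ at $x$. They form a cluster. By \eqref{eq:relation}, the absolute value of $\sum\gamma_i(\ell(a_i,x)^2-w_{a_i})$ is at least $4n\theta-t^3$. But the terms in parentheses are within $\theta$ of a common number in $[-1,1]$, so this absolute value is at most $(n+2)\theta+t^3$. This is a contradiction.
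\end{proof}

With these weights fixed, we define
\[
A(x)=\{a\in S\mid e_a(x)+t\,\ell(a,x)^2\le t\},\qquad L=\{\sigma\neq\emptyset\mid\sigma\subset A(x)\text{ for some }x\in P\}.
\]
The term $t\,\ell(a,x)^2$ provides a strict convexity that will be needed in Lemma~\ref{lem:midpoint}. Simplices of $L$ have at most $n+1$ vertices and diameter less than $2.5\,\delta$.

Let us compare $L$ with a Euclidean complex. Fix $m\in M$, write $\varphi=\varphi_m$, and let $S_m$ be the set of sites within distance $1/2$ of $m$. For $a\in S_m$ and $u\in T_mM$, put
\[
E_a(u)=\bigl(\|u-\varphi a\|^2-w_a\bigr)-\min_{b\in S_m}\bigl(\|u-\varphi b\|^2-w_b\bigr).
\]
This is a maximum of affine functions with gradients $2(\varphi b-\varphi a)$, so it is convex and $2$-Lipschitz. Call $x\in P$ \emph{close to} $u$ if $\bar x$ is within $4\eta$ of $\exp_m u$. If $\|u\|\le1/5$ and $x$ is close to $u$, then for all $a\in S_m$,
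\begin{equation}\label{eq:model}
\ell(a,x)=\|u-\varphi a\|+O(\eta),\qquad e_a(x)=E_a(u)+O(\eta),
\end{equation}
because the minimum that defines $e_a(x)$ is attained in $S_m$. Some $x$ is close to $u$, so Lemma~\ref{lem:weights} gives:
\begin{enumerate}
\item[$(\star)$] If $\|u\|\le1/5$, at most $n+1$ sites satisfy $E_a(u)\le\theta/2$, and they all satisfy $\|u-\varphi a\|<1.3\,\delta$.
\end{enumerate}
Call a site $a$ \emph{central} if $\|\varphi a\|\le1/10$. Since $\omega<(0.9\,\delta)^2$, the function $E_a$ vanishes near $\varphi a$. For a central site, the convex set $\{E_a\le\theta/2\}$ misses the sphere of radius $2\delta$ about $\varphi a$ by $(\star)$, so it lies inside that sphere.

\begin{lemma}\label{lem:delaunay}
Let $\sigma$ be a set of sites containing a central site. Then $\sigma\in L$ if and only if $\sigma\subset S_m$ and there is $u$ with $E_b(u)=0$ for all $b\in\sigma$. In that case, $\sigma\subset A(x)$ for every $x$ close to $u$.
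\end{lemma}

\begin{proof}
If $u$ exists and $x$ is close to $u$, then $(\star)$ and \eqref{eq:model} give $e_b(x)+t\,\ell(b,x)^2\le O(\eta)+4\delta^2t\le t$ for all $b\in\sigma$.

Conversely, let $\sigma\subset A(x)$. Then $\sigma\subset S_m$ and $E_b(\varphi x)\le t+O(\eta)\le\theta/4$ for $b\in\sigma$. With the affine functions $H_b(u)=\|u-\varphi b\|^2-w_b-\|u\|^2$, we minimize $\zeta$ over the triples $(u,\mu,\zeta)\in\R^{n+2}$ such that
\[
\mu\le H_b(u)\ \ (b\in S_m),\qquad H_b(u)\le\mu+\zeta\ \ (b\in\sigma),\qquad\zeta\le\theta/2.
\]
These constraints imply $0\le E_b(u)\le\zeta$ for $b\in\sigma$. As $\sigma$ contains a central site, they define a bounded polytope on which $\|u\|\le1/5$. The minimum is at most $\theta/4$ and is attained at a vertex. There, at least $n+2$ constraints of the first two kinds are tight. If $\zeta>0$, they involve $n+2$ distinct sites, each with $E_b(u)\le\zeta$, which contradicts $(\star)$. So $\zeta=0$.
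\end{proof}

\begin{theorem}\label{thm:witness}
The complex $L$ is a combinatorial $n$-manifold. There is a homeomorphism $g:|L|\to M$ that is a smooth embedding on each simplex.
\end{theorem}

\begin{proof}
Fix $m\in M$. The convex hulls of the sets $\{\varphi b\mid E_b(u)=0\}$, for $u\in T_mM$, are the cells of the weighted Delaunay subdivision of $\varphi(S_m)$. If $a$ is central, its power cell $\{E_a=0\}$ is bounded and has interior points, so $\varphi a$ is an interior vertex of this subdivision. By $(\star)$, the $n$-cells at $\varphi a$ are simplices. By Lemma~\ref{lem:delaunay}, the cells at $\varphi a$ are exactly the images of the simplices of $L$ that contain $a$. Taking $m=\bar a$ shows that the link of $a$ in $L$ is a PL $(n-1)$-sphere.

Let $U$ be the union of the cells with a central vertex, and $B$ the open ball of radius $1/20$ about the origin. These cells have diameter less than $3\delta$. So each point of $U\cap B$ lies in the open star of a central vertex, and $U\cap B$ is open. It is also non-empty and closed in $B$, hence equal to $B$. In particular, the origin lies in the relative interior of exactly one cell, and the vertices of that cell are central.

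For $y\in|L|$ with barycentric coordinates $\lambda_b$, let $g(y)$ be the center of mass of the points $\bar b$ with weights $\lambda_b$. The map $g$ is continuous. By Lemma~\ref{lem:karcher}, $g(y)=m$ if and only if the sites with $\lambda_b>0$ are central for $m$ and $\sum\lambda_b\varphi_m b=0$. We have just seen that exactly one $y$ satisfies this. So $g$ is a continuous bijection from a compact space, hence a homeomorphism.

Finally, differentiate $\sum\lambda_b\varphi_{g(y)}b=0$ along a simplex. The Hessian of Lemma~\ref{lem:karcher}, applied to $\dot g$, equals $\sum\dot\lambda_b\varphi_{g(y)}b$. This is non-zero for $\dot\lambda\ne0$, because the points $\varphi_{g(y)}b$ are affinely independent.
\end{proof}

\section{Collapsing the graph}
\label{sec:collapse}

In this section, we reduce $G$ to the graph of the barycentric subdivision $\operatorname{sd}L$. We set aside one sample point for each simplex of $L$. The other points serve as scaffolding: they dominate the edges that we want to delete, and they are removed last.

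A site lies in at most $\beta$ simplices of $L$, and by \eqref{eq:sampling} more than $\beta+1$ points of $P$ lie within distance $\eta$ of it. We can thus choose distinct points $p_\sigma\in P\setminus S$, for $\sigma\in L$, with $\ell(a,p_\sigma)\le2\eta$ for some $a\in\sigma$. Let $Q$ be the set of these points and $W=P\setminus Q$. Since $S\subset W$, every point of $M$ is within $4\eta$ of $W$. So by Lemma~\ref{lem:delaunay}, every simplex of $L$ is contained in $A(z)$ for some $z\in W$. We also have
\begin{equation}\label{eq:short}
\ell(x,p_\sigma)\le2\delta\ \text{ if }\sigma\subset A(x),\qquad\ell(p_\sigma,p_\tau)\le3\delta\ \text{ if }\sigma\subset\tau.
\end{equation}

\begin{lemma}\label{lem:midpoint}
Let $xy$ be an edge of $G$ and $\lambda=\ell(x,y)$. There is a point $z\in W$, called its \emph{midpoint}, such that:
\begin{enumerate}[\em (a)]
\item every common neighbor $v$ of $x$ and $y$ has $|vz|^2=\frac12\ell(v,x)^2+\frac12\ell(v,y)^2-\frac14\lambda^2+O(\eta)$;
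\item if $\lambda\ge t/4$, then $z\notin\{x,y\}$, and $\ell(v,z)<\lambda$ whenever $\ell(v,x),\ell(v,y)\le\lambda$;
\item if $\lambda\ge t/4$, then $A(x)\cap A(y)\subset A(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the chart $\varphi$ at $\bar x$, and take $z\in W$ close to $u=\frac12\varphi y$. Item (a) is the parallelogram law. If $\lambda\ge t/4$, then $O(\eta)$ is negligible against $\lambda^2$. So (a) gives $|xz|,|yz|>0$, and $|vz|\le0.9\,\lambda$ for $v$ as in (b). This proves (b).

For (c), let $a\in A(x)\cap A(y)$ and $V(u')=E_a(u')+t\|u'-\varphi a\|^2$. Here $\|\varphi y\|<3\delta$, so \eqref{eq:model} applies. Since $E_a$ is convex,
\[
V(u)\le\tfrac12V(0)+\tfrac12V(\varphi y)-\tfrac t4\|\varphi y\|^2\le t+O(\eta)-t^3/65 .
\]
As $\eta=t^4$, it follows from \eqref{eq:model} that $e_a(z)+t\,\ell(a,z)^2\le t$.
\end{proof}

The algorithm makes five passes over the graph. Ties are broken arbitrarily.
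\begin{enumerate}
\item Delete the edges with $\ell>1/10$ that have an endpoint in $Q$, by decreasing $\ell$.
\item Delete the edges $p_\sigma p_\tau$ for which neither simplex contains the other, by decreasing $\ell$.
\item Delete the edges $xp_\sigma$ with $x\in W$ and $\sigma\not\subset A(x)$, by decreasing dimension of $\sigma$.
\item Delete the edges with $\ell>t/4$ that have both endpoints in $W$, by decreasing $\ell$.
\item Treat each $x\in W$ in turn. Pick a site $q$ with $e_q(x)=0$, delete the edges $xp_\sigma$ with $q\notin\sigma$ by decreasing dimension of $\sigma$, and then delete $x$.
\end{enumerate}

\begin{theorem}\label{thm:algorithm}
For every $n\ge2$ there is $c_n=2^{-O(n^3)}$ with the following property. Let $M$ be a closed Riemannian $n$-manifold of scale $R$. Let $G$ be an $(\alpha,\varepsilon)$-graph of $M$ with vertex set $P$ and maximum degree $\Delta$, where
\[
\varepsilon\le c_n\alpha\qquad\text{and}\qquad\alpha\le c_nR .
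\]
Given only $n$ and $G$, a deterministic algorithm finds a sequence of deletions of dominated edges and dominated vertices after which the flag complex is a combinatorial manifold that triangulates $M$. It runs in time $|P|\,\Delta^{O(1)}$.
\end{theorem}

\begin{proof}
Take $c_n=\eta^6/2$, so that \eqref{eq:sampling} holds. We check that each edge or vertex is dominated at the time it is deleted. Below, $v$ is a common neighbor, in the current graph, of the endpoints of the edge under consideration. The edges of $G$ inside $W$ are all present until Pass~4.

\medskip\noindent\textbf{Pass 1.} Let $py$ be the edge, with $p\in Q$ and $\lambda=\ell(p,y)$, and let $z$ be its midpoint. All current edges that meet $Q$ have $\ell\le\lambda$, and no edge with $\ell<\lambda$ has been deleted. If $v\in Q$, Lemma~\ref{lem:midpoint}(b) gives $\ell(v,z)<\lambda$. If $v\in W$, Lemma~\ref{lem:midpoint}(a) gives $|vz|^2\le\frac12+\frac14\lambda^2+O(\eta)\le\frac34+O(\eta)$. In both cases $v$ is a neighbor of $z$.

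\medskip\noindent\textbf{Pass 2.} Let $\lambda=\ell(p_\sigma,p_\tau)\le1/10$, and let $z\in W$ be the midpoint. If $v\in W$, then $|vz|^2\le10^{-2}+O(\eta)$, so $v$ is a neighbor of $z$. If $v\in Q$, then $\ell(v,p_\sigma)$ and $\ell(v,p_\tau)$ are at most $\max(\lambda,3\delta)$, by \eqref{eq:short} and the order of the deletions. Hence $|vz|^2\le\max(\frac34\lambda^2,9\delta^2)+O(\eta)$ and $\ell(v,z)<1/10$. So the edge $vz$ survived Pass 1 and is still present.

After this pass, $p_\sigma$ and $p_\tau$ are neighbors exactly when one simplex contains the other.

\medskip\noindent\textbf{Pass 3.} For the edge $xp_\sigma$, choose $z\in W$ with $\sigma\subset A(z)$. Then $z\ne x$. If $v\in W$, then $|vz|\le\frac1{10}+3\delta$, so $v$ is a neighbor of $z$. Suppose $v=p_\tau$. If $\tau\supsetneq\sigma$, then $\tau\not\subset A(x)$ and the edge $xp_\tau$ is already gone. So $\tau\subset\sigma\subset A(z)$, and the edge $zp_\tau$ is present by \eqref{eq:short}.

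After this pass, $x\in W$ and $p_\sigma$ are neighbors exactly when $\sigma\subset A(x)$.

\medskip\noindent\textbf{Pass 4.} The midpoint $z$ dominates the edge. This follows from Lemma~\ref{lem:midpoint}(b) if $v\in W$, and from Lemma~\ref{lem:midpoint}(c) if $v\in Q$.

\medskip\noindent\textbf{Pass 5.} Every neighbor $y\in W$ of $x$ now has $\ell(x,y)\le t/4$. In the chart at $\bar x$, the function $E_q$ is $2$-Lipschitz, so \eqref{eq:model} gives $e_q(y)\le t/2+O(\eta)$. Therefore $q\in A(y)$, and in particular $q\in A(x)$.

Consider an edge $xp_\sigma$ with $q\notin\sigma$, and let $\tau=\sigma\cup\{q\}\subset A(x)$. We claim that $p_\tau$ dominates it. If $v\in W$, then $A(v)$ contains both $\sigma$ and $q$, so $v$ is a neighbor of $p_\tau$. If $v=p_{\sigma'}$, then either $\sigma'\subset\sigma$ or $\sigma'\supsetneq\sigma$. In the second case $q\in\sigma'$, for otherwise the edge $xp_{\sigma'}$ would be gone. So $\sigma'\subset\tau$ or $\sigma'\supset\tau$, which proves the claim. Once these edges are deleted, $x$ is dominated by $p_{\{q\}}$.

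\medskip
The final graph has vertex set $Q$, and its cliques are the chains of simplices of $L$. Its flag complex is $\operatorname{sd}L$, which triangulates $M$ by Theorem~\ref{thm:witness}.

\paragraph{Running time.} A volume argument gives $\Delta\ge(\eta^{-6}/10)^n$. The vertices within $O(k)$ hops of a given vertex are covered by $O(k)^n\le\Delta$ cliques, so there are $O(\Delta^2)$ of them. The numbers $\beta$ and $(3/\eta)^{n+2}$, which bound the searches in Lemma~\ref{lem:weights}, are at most $\Delta$, and $O(n^3)$ bits of precision suffice. So $\ell$, the sites, the weights, the sets $A(x)$ and the points $p_\sigma$ cost $\Delta^{O(1)}$ per vertex. On edges, $\ell$ takes at most $2/\eta$ values, so the passes can be ordered by bucket sort.
\end{proof}

\section{Hypersurfaces}
\label{sec:hypersurface}

In this section, we remove the dependence on the dimension in codimension one. The triangulation of Section~\ref{sec:witness} needs a very dense sample because its weights must rule out all nearly degenerate configurations. Here we approximate $M$ by a polyhedron whose faces are convex however degenerate they are, and which has few facets.

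Let $M\subset\R^d$, with $d\ge2$, be a closed connected $C^2$ hypersurface of reach at least $R$. Let $P$ be a finite set with $d_H(P,M)\le\varepsilon$. We assume that $\varepsilon\le c\alpha$ and $\alpha\le cR$, where $c$ is a sufficiently small absolute constant. We choose the unit of length so that $\alpha=c^{-1/2}$; then $\varepsilon\le c^{1/2}$.

Let $s$ be the signed distance to $M$, let $\nu=\nabla s$ on $M$, and let $\pi$ be the nearest point projection onto $M$. Where $|s|<R$, the Hessian of $s$ has norm at most $1/(R-|s|)$. Therefore, for every $y\in M$,
\begin{equation}\label{eq:gradient}
\|\nabla s-\nu(y)\|=O(c)\quad\text{on the ball }B(y,10\alpha).
\end{equation}
Choose a finite set of \emph{sites} $S=S^+\cup S^-$, in general position, such that:
\begin{itemize}
\item $|s(a)\mp1|\le1/10$ for all $a\in S^\pm$;
\item every point with $s=\pm1$ is within $1/5$ of $S^\pm$;
\item any two sites are at least $1/10$ apart.
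\end{itemize}
Slightly perturbed maximal $\frac16$-separated subsets of the two level sets will do. Put
\[
\Psi(x)=d(x,S^-)^2-d(x,S^+)^2,\qquad X=\{\Psi=0\}.
\]

\begin{lemma}\label{lem:interface}
\begin{enumerate}[\em (a)]
\item $X$ is a PL $(d-1)$-manifold, and $\pi:X\to M$ is a homeomorphism. Every $x\in X$ satisfies $|s(x)|<1/4$ and $d(x,S)<3/2$.
\item If $x\notin X$ and $d(x,M)\le\alpha$, there is a vector $e$ such that $\langle x-x',e\rangle>0$ for all points $x'\in X$ nearest to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s(x)\ge-1/4$, moving along a normal line shows that $d(x,S^+)\le|s(x)-1|+1/5$. If $s(x)\ge1/4$, we also have $d(x,S^-)\ge s(x)+9/10$, and so $\Psi(x)>0$. Symmetrically, $\Psi(x)<0$ if $s(x)\le-1/4$. When $|s(x)|\le1/4$, both $d(x,S^+)$ and $d(x,S^-)$ are less than $3/2$.

Fix $y\in M$, and let $e=\nu(y)$ and $\Omega=\{|s|<1/4\}\cap B(y,5\alpha)$. On $\Omega$, the function $\Psi$ is continuous and piecewise affine. Its gradients are $2(a-b)$, where $a\in S^+$ and $b\in S^-$ are nearest sites. We have $\|a-b\|<3$ and $s(a)-s(b)\ge9/5$, so $\langle a-b,e\rangle>1$ by \eqref{eq:gradient}. Hence $\Psi$ is strictly increasing in $\Omega$ along every direction $w$ with $\|w-e\|<1/3$. It follows that $\Psi$ has exactly one zero on the normal segment at $y$, and that near this zero $X$ is the graph of a PL function over $e^\perp$. This proves (a).

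For (b), take $y=\pi(x)$, so that every nearest point $x'$ lies in $\Omega$. Suppose $\Psi(x)>0$. Then $\Psi>0$ on the open ball of center $x$ whose boundary passes through $x'$. For $w$ as above, $\Psi$ becomes negative as we leave $x'$ in the direction $-w$, so this direction does not enter the ball. Thus $\langle x-x',w\rangle\ge0$ for all $w$ near $e$, and $\langle x-x',e\rangle>0$. If $\Psi(x)<0$, use $-e$.
\end{proof}

Let $\Vor(a)$ be the Voronoi cell of $a$ in $S$. The polyhedron $X$ is the union of the convex \emph{cells} $C_{ab}=\Vor(a)\cap\Vor(b)$, for $(a,b)\in S^+\times S^-$. Let $\Nrv$ be the nerve of the non-empty cells. A set of pairs is a simplex of $\Nrv$ exactly when the sites that occur in it form a Delaunay simplex. Order $S^+$ and $S^-$ linearly, give the pairs the product order, and let $T$ consist of the simplices of $\Nrv$ that are chains. The collapse in the next lemma is a version of a known one for lattices \cite{Koz}.

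\begin{lemma}\label{lem:staircase}
The complex $T$ is PL homeomorphic to $X$, and $\Nrv$ collapses onto $T$.
\end{lemma}

\begin{proof}
Consider the Delaunay simplices $\sigma^+\cup\sigma^-$ with $\emptyset\ne\sigma^\pm\subset S^\pm$. The products of simplices $\sigma^+\times\sigma^-$ form a polytopal complex, and $T$ is its staircase triangulation. By Voronoi--Delaunay duality, the face poset of this complex is opposite to the face poset of $X$. So the two have isomorphic barycentric subdivisions.

Given $\sigma\in\Nrv$, remove its least element repeatedly, for as long as there is one, and call what remains the \emph{tail} of $\sigma$. The tail is empty exactly when $\sigma\in T$, and the tail of a face of $\sigma$ is contained in the tail of $\sigma$. For a non-empty tail $\tau$, let $q$ be the coordinatewise minimum of $\tau$. It is not in $\tau$, it involves only sites that occur in $\tau$, and it is greater than or equal to all the removed elements. So if $\sigma\in\Nrv$ has tail $\tau$, then $\sigma\triangle\{q\}$ is in $\Nrv$ and has tail $\tau$. Apply Lemma~\ref{lem:pairing} to the simplices with a given tail, taking the tails by decreasing size.
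\end{proof}

\begin{theorem}\label{thm:hypersurface}
There is an absolute constant $c>0$ with the following property. Let $d\ge2$, let $M\subset\R^d$ be a closed $C^2$ hypersurface of reach at least $R$, and let $P\subset\R^d$ be finite. If
\[
d_H(P,M)\le c\,\alpha\qquad\text{and}\qquad0<\alpha\le c\,R,
\]
then $\Rips(P,\alpha)$ and $\Cech(P,\alpha)$ both collapse onto a combinatorial manifold homeomorphic to $M$.
\end{theorem}

\begin{proof}
The components of $M$ are at least $2R$ apart and can be treated separately, so we are in the setting above. Let $K$ be either complex. By Lemmas~\ref{lem:interface} and~\ref{lem:staircase}, it suffices to collapse $K$ onto a copy of $\Nrv$.

\medskip\noindent\underline{Step 1:} We assign to the non-empty cells $C_{ab}$ distinct points $p_{ab}\in P$ with $\|p_{ab}-\pi(a)\|\le1$. By \eqref{eq:gradient}, the projection of $M\cap B(\pi(a),1/2)$ to the tangent hyperplane covers a ball of radius $1/4$. So at least $(4\varepsilon)^{-(d-1)}$ points are available for $C_{ab}$. Another cell can compete for these points only if its two sites lie in $B(a,8)$, and this ball contains at most $161^d$ sites. Since $d\le2(d-1)$, a greedy choice succeeds as soon as $1/(4\varepsilon)>161^4$. This condition does not involve $d$.

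Every point of $C_{ab}$ is within distance $4$ of $p_{ab}$. For $p\in P$, define the convex function
\[
f_p(x)=\begin{cases}d(x,C_{ab})&\text{if }p=p_{ab},\\ \|x-p\|+1&\text{if $p$ is not assigned.}\end{cases}
\]
Then $f_p(x)$ is within $4$ of $\|x-p\|$. Moreover $f_p(x)\ge d(x,X)$, with strict inequality if $p$ is not assigned.

For $\sigma\in K$, let $F_\sigma=\max_{p\in\sigma}f_p$. Let $\mu_\sigma$ be its minimum and $x_\sigma$ its minimizer of least norm. Thus $x_\sigma$ is the unique point that minimizes $(F_\sigma(x),\|x\|)$ lexicographically. Any set of assigned points whose cells meet lies in a ball of radius $4\le\alpha$, hence in $K$. So the simplices with $\mu_\sigma=0$ form a copy of $\Nrv$.

Now let $\mu_\sigma>0$. Let $q$ be the point assigned to a cell nearest to $x_\sigma$, with ties broken by a fixed order. Then $q$ depends only on $x_\sigma$, and $f_q(x_\sigma)=d(x_\sigma,X)$.

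\medskip\noindent\underline{Step 2:} We show that $\sigma\cup\{q\}\in K$. Let $B(o,r)$ be the smallest ball enclosing $\sigma$. We have $r\le\alpha$ for the \v Cech complex, and $r\le\sqrt2\,\alpha$ for the Rips complex by Jung's theorem. Since $o$ is a convex combination of the points of $\sigma$ at distance $r$ from it,
\[
r^2+\|x_\sigma-o\|^2\le\max_{p\in\sigma}\|x_\sigma-p\|^2\le(\mu_\sigma+4)^2\le(r+8)^2 .
\]
Hence $\|x_\sigma-o\|=O(\sqrt\alpha)$. By \eqref{eq:gradient}, $s$ differs from an affine function by $O(c\alpha)$ on the convex hull of $\sigma$. As $|s|\le\varepsilon$ on $\sigma$, we get $|s(o)|=O(1)$. Therefore $d(x_\sigma,M)$, $d(x_\sigma,X)$ and $\|q-o\|$ are all $O(\sqrt\alpha)$, and so at most $\alpha/2$ when $c$ is small. In the \v Cech case, $q\in B(o,\alpha)$. In the Rips case, $q$ is within $(\sqrt2+\frac12)\alpha<2\alpha$ of all points of $\sigma$.

\medskip\noindent\underline{Step 3:} We show that $f_q(x_\sigma)<\mu_\sigma$. Otherwise $d(x_\sigma,X)=\mu_\sigma>0$, and every $p\in\sigma$ satisfies $f_p(x_\sigma)=d(x_\sigma,X)$. So every $p\in\sigma$ is assigned, and its cell contains a point of $X$ nearest to $x_\sigma$. With $e$ given by Lemma~\ref{lem:interface}(b), a small move of $x_\sigma$ in the direction $-e$ decreases all these $f_p$. This contradicts the minimality of $\mu_\sigma$.

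\medskip\noindent\underline{Step 4:} We group the simplices with $\mu_\sigma>0$ into classes according to the pair $(\mu_\sigma,x_\sigma)$. By Steps 2 and 3, adding $q$ to a simplex keeps it in its class. If $q\in\sigma$, then by Step 3 the set $\sigma\setminus\{q\}$ is non-empty and $F_{\sigma\setminus\{q\}}=F_\sigma$ near $x_\sigma$. If some point were lexicographically better than $x_\sigma$ for $\sigma\setminus\{q\}$, convexity would give such points arbitrarily near $x_\sigma$, which is impossible. So removing $q$ also keeps a simplex in its class.

If $\sigma\subset\tau$, then $(\mu_\sigma,\|x_\sigma\|)\le(\mu_\tau,\|x_\tau\|)$ lexicographically, with equality only if $x_\sigma=x_\tau$. We may therefore remove the classes by decreasing $(\mu_\sigma,\|x_\sigma\|)$, applying Lemma~\ref{lem:pairing} to each. What remains is the copy of $\Nrv$.
\end{proof}

\paragraph{Remark.} For connected $M$, the complex $T$ can be described from $P$ and $\alpha$ in time polynomial in $|P|$, with an exponent independent of $d$. In the units of this section, take the points of a grid of mesh $1/(100\sqrt d)$ whose distance to $P$ is within $1/20$ of $1$. There are $2^{O(d)}|P|$ of them, and $|P|\ge2^d$ by Step 1. A maximal $\frac19$-separated subset, slightly perturbed at random, can serve as $S$. Joining the sites at distance less than $1$ gives a graph with two components, $S^+$ and $S^-$. Linear programming then lists the vertices of $T$ and decides whether a given chain is a simplex.

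\section{Discussion}
\label{sec:discussion}

We close with three questions that our methods do not settle.
\begin{enumerate}[(1)]
\item Does Theorem~\ref{thm:hypersurface} hold in every codimension? Its proof needs a polyhedral approximation with only $2^{O(d)}$ facets per unit ball, so that each facet can receive its own sample point. We obtain one from the two sides of a hypersurface and have no substitute in general.
\item How large can $c_n$ be in Theorem~\ref{thm:algorithm}? Our value is a fixed power of the margin $\theta$ of Lemma~\ref{lem:weights}, so this lemma is the first place to look for an improvement.
\item Our algorithm computes the order of its deletions. Can one give guarantees for the simpler rule that always deletes a longest dominated edge? We make no claim about that rule.
\end{enumerate}

\end{document}
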